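\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\good}{\mathcal{E}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\Move}{\mathsf{Move}}
\newcommand{\Walk}{\mathsf{Walk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{The Price of Memory in the $k$-Secretary Problem}
\author{Claude}
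\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the tradeoff between memory and competitive ratio for comparison-based $k$-secretary algorithms. Qiao and Zhang (2025) obtained a ratio of $1-O(1/\sqrt k)$ with $O(\log k)$ words. Let $\rho(k)=1-\Theta(1/\sqrt k)$ be the exact optimal ratio with unlimited memory. We prove that, for every $m$ between a constant and $\sqrt k/\polylog(k)$, the optimal ratio with $m$ words is
\[
\rho(k)-\Theta\!\left(k^{-5/6+2^{-\Theta(m)}}\,m^{-4/3}\right).
\]
In particular, $O(1)$ words attain the optimal ratio including the coefficient of $1/\sqrt k$, and $\Theta(\log\log k)$ words are necessary and sufficient to come within $O(k^{-5/6})$ of it. Both bounds rest on a two-way reduction between $k$-secretary and the problem of tracking a moving quantile throughout a random-order stream.
\end{abstract}

\section{Introduction}
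In a secretary problem, $n$ numbers arrive in random order and each must be accepted or rejected on the spot. With one acceptance, the largest number can be secured with probability about $1/e$. With $k$ acceptances, Kleinberg~\cite{Kle05} showed how to collect a $1-O(1/\sqrt k)$ fraction of the sum of the $k$ largest numbers in expectation, and proved that a loss of order $1/\sqrt k$ is unavoidable.

Qiao and Zhang~\cite{QZ25} asked how much memory this takes. Kleinberg's algorithm, implemented directly, stores $\Omega(k)$ numbers. They gave a comparison-based algorithm with ratio $1-O(1/\sqrt k)$ that needs only $O(\log k)$ words.

This guarantee does not tell us what the memory restriction costs. The entire loss of the best algorithm is of order $1/\sqrt k$, so a ratio of $1-O(1/\sqrt k)$ allows the restriction to multiply that loss by a large constant. The exactly optimal comparison-based rule~\cite{CCJ15} consults the rank of each arrival among the $k$ best elements so far, and a small memory cannot supply that rank. We therefore ask:
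\begin{quote}
\emph{How close can an algorithm with $m$ words come to the exact optimum with unlimited memory? Does a constant or logarithmic memory lose anything in the leading term?}
\end{quote}

\subsection{Problem Setup}
\begin{problem}[$k$-Secretary]
An algorithm is given $n\ge k$ and reads unknown numbers $x_1>\dots>x_n\ge0$ in uniformly random order. It may accept at most $k$ of them, each at the moment of its arrival. It is \emph{$\alpha$-competitive} if the expected sum of the accepted numbers is at least $\alpha(x_1+\dots+x_k)$ on every instance.
\end{problem}

\paragraph{Memory model.} As in~\cite{QZ25}, a word holds one stream element or an integer of magnitude $\poly(n)$. Algorithms may be randomized. They are \emph{comparison-based}: elements can only be copied and compared, and an element that is not kept is lost. For the lower bound we charge only for stored elements.

\begin{definition}
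Let $\rho(k,m)$ be the supremum of all $\alpha$ such that, for every $n$, some $\alpha$-competitive comparison-based algorithm keeps at most $m$ elements between arrivals. Its other memory is unrestricted. Let $\rho(k)\coloneqq\rho(k,\infty)$.
\end{definition}

Kleinberg's algorithm is comparison-based, so $\rho(k)=1-\Theta(1/\sqrt k)$ by~\cite{Kle05}.

\paragraph{Notation.} We assume that $k$ is sufficiently large and write $L\coloneqq\ln k$. The letters $c,C$ denote positive absolute constants that may change between occurrences, and $\tO$ hides a fixed power of $L$. A quantity is \emph{negligible}, written $\negl$, if it is $k^{-\omega(1)}$. Rank~$1$ is the best.

\subsection{Our Results}
Our main result is an algorithm whose distance from the exact optimum is polynomially smaller than $1/\sqrt k$.

\begin{theorem}\label{thm:upper}
There are constants $c,C>0$ such that, for $C\le m\le\sqrt k/\log^Ck$, a comparison-based $k$-secretary algorithm with $m$ words of memory has competitive ratio at least
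\[
\rho(k)-C\,k^{-5/6+2^{-cm}}\,m^{-4/3}.
\]
\end{theorem}

The algorithm is explicit and uses no precomputed table. Each feature of the bound is necessary, including the term in the exponent that decays exponentially in $m$.

\begin{theorem}\label{thm:lower}
There are constants $c,C>0$ such that, for $1\le m\le\sqrt k/\log^Ck$,
\[
\rho(k,m)\le\rho(k)-c\,k^{-5/6+2^{-Cm}}\,m^{-4/3}.
\]
\end{theorem}

Substituting particular values of $m$ gives the following.

\begin{corollary}
For comparison-based algorithms:
\begin{enumerate}
\item For each fixed $\eps\in(0,1/3)$, $O(\log(1/\eps))$ words give ratio $\rho(k)-O(k^{-5/6+\eps})$. Thus $O(1)$ words give a loss of $(1+o(1))(1-\rho(k))$.
\item Ratio $\rho(k)-O(k^{-5/6})$ takes $\Theta(\log\log k)$ words.
\item With $\Theta(\log k)$ words, the optimal ratio is $\rho(k)-\Theta(k^{-5/6}\log^{-4/3}k)$.
\end{enumerate}
\end{corollary}

The tradeoff ends near $\sqrt k$, so the theorems cover its whole range up to a polylogarithmic factor in $m$.

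\begin{proposition}\label{prop:large}
If $m\ge\sqrt k\log^Ck$, then $\rho(k)-\rho(k,m)$ is negligible.
\end{proposition}

We do not determine the constant in $2^{-\Theta(m)}$. We also make no claim of optimality against algorithms that use the numerical values of the elements.

\subsection{Related Work}
\paragraph{The secretary problem and its variants.} The closest work is~\cite{QZ25}, which reduces $k$-secretary to $O(\log k)$ separate quantile estimates. Optimal rank-based rules were characterized by Buchbinder, Jain and Singh~\cite{BJS14} through a linear program, and by Chan, Chen and Jiang~\cite{CCJ15} through thresholds in a model with infinitely many elements. That model goes back to Gianini and Samuels~\cite{GS76}, and we work in it too. Rubin and Samuels~\cite{RS77} studied a single choice when only one earlier candidate can be remembered. Abdi et al.~\cite{ABH26} determined the optimal order of the loss for the different goal of accepting each of the $k$ best elements with high probability. Expressing regret through the Bellman equation is standard when the value distribution is known; see~\cite{Zha26} for a recent use in lower bounds.

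\paragraph{Quantile estimation.} Munro and Paterson~\cite{MP80} find the exact median of a random-order stream by storing $O(\sqrt n)$ consecutive elements. We use their idea on a short prefix of the stream. Guha and McGregor~\cite{GM09} achieve rank error $\sqrt k\polylog(n)$ with $O(1)$ words, and show that error $n^{1/3-\Omega(1)}$ for the median takes polynomial space. McGregor and Valiant~\cite{MV12} achieve error $n^{1/3+o(1)}$ for the median with $O(1)$ words. The exponent $1/3$ below has the same origin, and replacing stored elements by new ones of estimated rank is in the spirit of these algorithms. They produce one answer at the end of the stream. We need an accurate answer at almost every moment, and this requirement is the source of the $\log\log k$ threshold.

\section{Proof Overview}
This section is informal. Scale time to $[0,1]$ and consider a time bounded away from both ends.

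\paragraph{From $k$-secretary to quantile tracking.} We show that the optimal rule accepts an arrival roughly when its rank is below an explicit \emph{target}, which is linear in the remaining budget. Suppose that an algorithm uses a threshold that is $W$ ranks from the target. It then makes about $W$ wrong decisions per unit time, each costing about $W/\sqrt k$ of an element. Its ratio falls by about $W^2/k^{3/2}$. For $W=(k/m^2)^{1/3}$ this is $k^{-5/6}m^{-4/3}$.

\paragraph{Tracking the target.} In time $\tau$, the target drifts about $\sqrt{k\tau}$ ranks relative to the stored elements. A grid of $m$ elements with spacing $W$ therefore lasts for time $m^2W^2/k$. Collecting a new grid takes time $1/W$. Equating these times gives $W=(k/m^2)^{1/3}$.

However, the rank of a newly stored element is known only approximately. If every grid were built from the previous one, the errors would accumulate. We build each grid from a coarser grid that is replaced less often. The lifetimes can grow doubly exponentially from level to level, so $O(\log\log k)$ levels suffice. With only $m$ levels we lose a factor $k^{2^{-\Theta(m)}}$.

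\paragraph{The lower bound.} The same balance of times shows that the tracking error is $\Omega((k/m^2)^{1/3})$. For small $m$ we show more. By the pigeonhole principle, some long range of ages is usually absent from memory. Elements older than this range are far from the target, and the younger ones are replaced quickly. We can then shift the values of the young elements gradually, without changing any comparison that the algorithm makes and almost without changing the input distribution. Hence the algorithm cannot know their ranks.

\section{From $k$-Secretary to Quantile Tracking}\label{sec:reduction}
\subsection{The Limit Model}
Let $\Pi$ be a Poisson process of unit intensity on $(0,1]\times(0,\infty)$. A point $(t,x)$ is an element with arrival time $t$ and \emph{position} $x$. Smaller positions are better, and we identify an element with its position. The arrival times of the best element, the second best, and so on are independent and uniform. Put $N_t(x)\coloneqq\Pi((0,t]\times(0,x])$, so that $N_t(a)$ is the rank at time $t$ of an element $a$ that has arrived. By Bernstein's inequality and a union bound over a fine grid, except with negligible probability,
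\begin{equation}\label{eq:poisson}
\bigl|\Pi(J)-|J|\bigr|\le L\sqrt{|J|}+L^2\qquad\text{for all rectangles }J\subseteq(0,1]\times(0,k^{10}],
\end{equation}
where $|J|$ is the area.

A \emph{policy} observes $\F_t$, which consists of its coins and of the arrival times and relative order of the elements so far. The larger $\sigma$-field $\G_t$, used only in the analysis, also contains their positions. A policy is described by the predictable set $A_t$ of ranks that it would accept at time $t$. It is a \emph{threshold policy} if $A_t$ always has the form $\{1,\dots,R\}$. Its remaining budget is $j_t$, and its \emph{payoff} is the expected number of accepted elements among the best $k$.

Whether the $l$-th best element has arrived by time $t$ is a Bernoulli$(t)$ variable. These variables are independent of each other and of $\F_t$. Hence arrivals of rank $r$ have $\F$-intensity $\sum_l\Pr[\Bin(l-1,t)=r-1]=1/t$, and such an arrival is among the best $k$ with conditional probability
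\[
p_t(r)\coloneqq\Pr[\Bin(k,t)\ge r].
\]
We use this formula for real $r$ as well. For $u,\lambda\in[0,1]$ define
\[
Q_t(u)\coloneqq\#\{r\in\mathbb Z_{\ge1}:p_t(r)>u\},\qquad
H_t(\lambda)\coloneqq\frac1t\sum_{r\ge1}(p_t(r)-\lambda)^+=\frac1t\int_\lambda^1Q_t(u)\dd u .
\]
The function $H_t$ decreases from $k$ to $0$. Let $\lambda_0\equiv1$, and for $j\ge1$ let
\begin{equation}\label{eq:bellman}
-\lambda_j'=H_t(\lambda_j)-H_t(\lambda_{j-1}),\qquad\lambda_j(1)=0.
\end{equation}
The right side is nonnegative at $\lambda_j=0$ and nonpositive at $\lambda_j=1$, so $\lambda_j$ stays in $[0,1]$. The sum $V_j\coloneqq\lambda_1+\dots+\lambda_j$ satisfies $-V_j'=H_t(\lambda_j)$. Differentiating the expectation of $V_{j_t}(t)$ plus the payoff collected so far shows that the payoff of any policy after time $s$ is
\begin{equation}\label{eq:regret}
\E V_{j_s}(s)-\E\int_s^1\Reg_t\dd t,\qquad
\Reg_t\coloneqq\frac1t\sum_{r\ge1}\Bigl[(p_t(r)-\lambda)^+-\one\{r\in A_t\}(p_t(r)-\lambda)\Bigr].
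\end{equation}
Here $\lambda=\lambda_{j_t}(t)$, and $\Reg_t=0$ once the budget is exhausted. Every summand is nonnegative. So $V_j(s)$ is the optimal payoff after time $s$ with budget $j$, attained by the threshold $Q_t(\lambda_{j_t}(t))$. The \emph{regret} of a policy is $V_k(0)$ minus its payoff.

Note that $\Reg_t\le k+|A_t|/t$, and that $\int|A_t|/t\dd t$ is the compensator of a count bounded by $k$. Thus $\int\Reg_t\dd t$ has second moment $O(k^2)$, and events of negligible probability contribute negligibly to~\eqref{eq:regret}.

A policy is \emph{$m$-bounded} if it behaves as follows from some time before $1/4$ onward. It keeps a set $S_t$ of at most $m$ elements, adds an element only on arrival, and learns about an arrival only its time and its comparisons with $S_{t-}$. It also ignores everything worse than one permanently stored element.

\begin{lemma}\label{lem:transfer}
\textup{(a)} A threshold policy with payoff $P$ yields a $(P/k)$-competitive algorithm for every $n$.
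\textup{(b)} For $m\le\infty$, there are $(m+1)$-bounded policies with payoff at least $k\rho(k,m)-\eps$ for every $\eps>0$.
Consequently, $V_k(0)=k\rho(k)$.
\end{lemma}
\begin{proof}
(a) Assign $n$ sorted uniform times to the stream. Add dummy elements, worse than all real ones, with independent uniform times, and run the policy. The $l$-th best element is accepted with probability $\int_0^1\Pr[1+\Bin(l-1,t)\in A_t]\dd t$, where the binomial is independent of $A_t$. This is nonincreasing in $l$, and its sum over $l\le k$ is $P$. Chebyshev's sum inequality gives the claim.

(b) An $\alpha$-competitive comparison-based algorithm accepts at least $\alpha k$ of the best $k$ elements in expectation: take these to be nearly $1$ and the rest nearly $0$. At a small time $\delta$, store the element of rank $\lceil\delta(n-n^{2/3})\rceil$ as a cutoff. Feed the elements better than the cutoff to the algorithm in order of arrival, stopping after $n$ of them. Acceptances of elements that arrived before $\delta$ are void.

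As $n\to\infty$, the number $N$ of elements better than the cutoff lies in $[n-2n^{2/3},n]$ with probability $1-o(1)$. Given $N$, their order is uniform. Complete it to a uniform permutation of length $n$ with fictitious elements. With probability $1-o(1)$ none of its best $k$ elements is fictitious. The payoff is therefore at least $\alpha k-\delta k-o(1)$. Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{The Optimal Threshold Is Almost Linear}
Let $b$ be the solution, positive on $[0,1)$, of
\begin{equation}\label{eq:ode}
b'=-\frac1{2b}-\sqrt{\frac{1-t}t},\quad b(1)=0,\qquad\text{and put}\qquad g(t)\coloneqq\frac{\sqrt{t(1-t)}}{b(t)} .
\end{equation}
The solution exists and is unique. Indeed, $y=b^2$ solves $-y'=1+2\sqrt{y(1-t)/t}$, whose Lipschitz coefficient on $\{y\ge1-t\}$ is the integrable function $t^{-1/2}$. Integrating~\eqref{eq:ode} gives $1\le b(t)/\sqrt{1-t}\le1+2(1-t)$. Since
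\[
\frac{g'}g=\frac1{2t}+\frac12\Bigl(\frac1{b^2}-\frac1{1-t}\Bigr)+\frac1b\sqrt{\frac{1-t}t},
\]
we obtain $0\le g\le\sqrt t$ and $|g'|\le4/\sqrt t$. The \emph{surplus} and the \emph{target} of a policy are
\[
X_t\coloneqq j_t-k(1-t),\qquad r_t^*\coloneqq kt+g(t)X_t .
\]

Write $v_t\coloneqq kt(1-t)$ and $D\coloneqq L^{12}$. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. We use the following estimate, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:binomial}
For $t\in(0,1)$ and $|w|\le2L$, we have $|Q_t(\Phi(w))-(kt-w\sqrt{v_t})|\le L^7$.
\end{lemma}

\begin{proposition}\label{prop:linear}
Let $k^{-3}\le t<1$ and $1\le j\le k$. Put $X=j-k(1-t)$ and $r^*=kt+g(t)X$. Then
\[
p_t(r^*+D)-\negl\le\lambda_j(t)\le p_t(r^*-D)+\negl .
\]
If $t\le1/2$, then also $|\lambda_j(t)-\Phi(-X/(\sqrt k\,b(t)))|\le D/\sqrt k$.
\end{proposition}
\begin{proof}
Let $t_*\coloneqq1-L^{10}/k$. Suppose first that $t\ge t_*$. The number of later arrivals with rank at most $k$ is Poisson with mean at most $2L^{10}$. Accepting all of them shows that $V_{j-1}(t)\ge k(1-t)-\negl$ for $j>L^{11}/2$. As $V_j(t)\le k(1-t)$, $\lambda_j(t)$ is negligible for such $j$. For smaller $j$ we have $r^*-D\le k-L^{11}$, so $p_t(r^*-D)=1-\negl$. For every $j$ we have $r^*+D>k$. This settles the case $t\ge t_*$.

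For $t\le t_*$ we compare $\lambda_j$ with two explicit barriers. Put
\[
h\coloneqq\frac1{\sqrt k\,b(t)}\le L^{-5},\qquad
D_t\coloneqq L^{11}+L^8\ln\frac{1-t}{t(1-t_*)}\le2L^{11},
\]
and let $z_j^\pm\coloneqq h\,(k(1-t)-j\pm D_t)$ and $\mu_j^\pm\coloneqq\Phi(z_j^\pm)$. Omitting the superscript, and writing $z=z_j$,
\[
-\mu_j'=\varphi(z)h\Bigl[k+\sqrt k\,zb'\pm L^8\Bigl(\frac1t+\frac1{1-t}\Bigr)\Bigr].
\]
If $|z|\le L$, then $\int_z^{z+h}\varphi=\varphi(z)h(1-zh/2+O(L^2h^2))$. Lemma~\ref{lem:binomial} gives
\begin{align*}
H_t(\mu_j)-H_t(\mu_{j-1})&=\frac1t\int_z^{z+h}Q_t(\Phi(w))\varphi(w)\dd w\\
&=\varphi(z)h\Bigl[k-\sqrt k\,z\Bigl(\frac1{2b}+\sqrt{\frac{1-t}t}\Bigr)+O\Bigl(\frac{L^7}t+\frac{L^2}{1-t}\Bigr)\Bigr].
\end{align*}
If $|z|>L$, both expressions are negligible. By~\eqref{eq:ode}, $\mu^+$ therefore satisfies the equation in~\eqref{eq:bellman} with ``$\ge$'', and $\mu^-$ satisfies it with ``$\le$'', up to negligible errors. At time $t_*$, all $\mu_j^-$ with $j\ge1$ are negligible, and $\mu_j^+=1-\negl$ for $j\le L^{11}/2$. So $\mu_j^--\negl\le\lambda_j\le\mu_j^++\negl$ at that time.

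We propagate these inequalities by the $\ell_1$ contraction argument for monotone difference schemes~\cite{CM80}. Let $\gamma_j\coloneqq H_t(\mu_j^+)-H_t(\lambda_j)$. It has the sign of $\lambda_j-\mu_j^+$. For almost every $t$,
\[
-\frac{\mathrm d}{\mathrm dt}\sum_{j=1}^k(\lambda_j-\mu_j^+)^+\le\sum_{j=1}^k\bigl((\gamma_{j-1})^+-(\gamma_j)^+\bigr)+\negl\le(\gamma_0)^++\negl .
\]
The last quantity is negligible because $z_0^+\ge L^5/3$. Exchanging the roles of the two sequences treats $\mu^-$, with boundary term zero. Hence $\mu_j^--\negl\le\lambda_j\le\mu_j^++\negl$ on $[k^{-3},t_*]$.

This gives the second claim. For the first, note that $kt-z_j^\pm\sqrt{v_t}=r^*\mp g(t)D_t$, and apply Lemma~\ref{lem:binomial} at $z_j^\pm$. When $|z_j^\pm|>L$, the required inequality is trivial or follows by applying that lemma at $L$ or $-L$.
\end{proof}

We can now relate regret to tracking error in both directions. Call a time $t$ \emph{$W$-covered} if some stored element $a$ has $|N_t(a)-r_t^*|\le W$.

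\begin{lemma}\label{lem:reduction}
\textup{(a)} If $t\ge k^{-3}$ and $A_t=\{1,\dots,R\}$ with $R\le2k$, then
\[
\Reg_t\le\frac{C(|R-r_t^*|+D)^2}{t\sqrt{v_t}}+\negl .
\]
\textup{(b)} Fix a constant $B$ and consider an $m$-bounded policy. Suppose that $t\in[1/4,3/4]$, $|X_t|\le B\sqrt k$, and $8D\le W\le\sqrt k$. If $t$ is not $W$-covered, then $\Reg_t=\Omega(W^2/\sqrt k)$.
\end{lemma}
\begin{proof}
(a) Every atom of $\Bin(k,t)$ has mass at most $C/\sqrt{v_t}$. By Proposition~\ref{prop:linear}, only $O(|R-r_t^*|+D)$ summands in~\eqref{eq:regret} are non-negligible, and each is $O((|R-r_t^*|+D)/\sqrt{v_t})$.

(b) Arrivals of rank within $W-1$ of $r_t^*$ compare identically with the stored elements. They are thus all accepted or all rejected. The binomial atoms in this range have mass $\Omega(1/\sqrt k)$. In the first case, each rank in $[r_t^*+W/2,r_t^*+W-1]$ contributes $\Omega(W/\sqrt k)$ by Proposition~\ref{prop:linear}. The second case is symmetric.
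\end{proof}

Both theorems also use the fact that a fluctuating process spends little time near any one point. The proof, in Appendix~\ref{app}, follows the usual argument for Tanaka's formula.

\begin{lemma}\label{lem:occupation}
Let $s\le\zeta\le s+\delta$ be stopping times, with $k\delta\ge1$, and let $B\ge1$. Suppose that on $[s,\zeta]$ an adapted process $Y$ is absolutely continuous apart from jumps with sizes in $[0,2]$. Suppose also that the integrated rate of all jumps is at most $Bk\delta$, that jumps of size at least $1$ have rate at least $k/2$, and that the compensator of $Y$ has total variation at most $B\sqrt{k\delta}$. Then for $W\ge1$, given the past at time $s$, the expected time in $[s,\zeta]$ at which $|Y|\le W$ is $O(BW\sqrt{\delta/k})$.
\end{lemma}

\section{Tracking the Target in Small Memory}\label{sec:upper}
Fix $1\le m\le\sqrt k$. We construct a threshold policy with $O(m)$ words and regret
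\begin{equation}\label{eq:goal}
O\bigl(k^{1/6+(2/3)^m}m^{-4/3}\bigr)+\tO(1/m).
\end{equation}

\subsection{The Algorithm}
The basic operation finds an element at a prescribed distance from a stored one. It uses only comparisons and counting, and is described in Appendix~\ref{app}. We allow a \emph{sentinel} at position $0$, better than every element.

\begin{lemma}\label{lem:move}
There is a procedure $\Move(a',y)$ that uses $O(1)$ words, reads a time interval $(s,s+\delta]$, and returns an element $a$, possibly the sentinel. If $a'+y\ge0$, then
\[
|a-(a'+y)|=\xi\cdot\bigl(\sqrt{|y|/\delta}+1/\delta\bigr),\qquad\text{where }\ \E[\xi^q\mid\G_s]^{1/q}\le Cq^3\ \text{ for all }q\ge2 .
\]
\end{lemma}

We set $\xi=0$ if $a'+y<0$.

\paragraph{Parameters.} Let $\Lambda$ be the power of two in $[L^{20},2L^{20})$. A time $T$ is \emph{dyadic} if it is a power of $1/2$. Let $T_0$ and $T_1$ be the largest dyadic times with $kT_0\le\Lambda^3$ and $kT_1\le\max\{\Lambda^{40},m^2/\Lambda^4\}$. For a dyadic $T$, put
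\[
K\coloneqq kT,\qquad\kappa\coloneqq\max\{1,K/m^2\},
\]
and let $\Delta$ be $\kappa^{1/3}$ rounded down to a power of two. Let $u_0$ be $k^{(2/3)^m}$ and let $u_{\ell+1}$ be $u_\ell^{3/2}$, each rounded up to a power of two. Define
\[
\tau_\ell\coloneqq\min\{u_\ell/\Delta,\Lambda^{-2}\},\qquad m_\ell\coloneqq\lceil m/2^\ell\rceil\qquad(0\le\ell\le h),
\]
where $h$ is the first index with $\tau_h=\Lambda^{-2}$. Since $u_m\ge k$ and $u_\ell\ge2^{(3/2)^\ell}$, we have $h\le m$ and $h=O(\log\log k)$. The $\tau_\ell$ at least double at each step.

We use the grids $\Gamma_l\coloneqq\{\pm i/(l-i):0\le i<l\}$, in the style of Pierce's quantization bound~\cite{Pie70}. They satisfy
\begin{equation}\label{eq:grid}
\operatorname{dist}(y,\Gamma_l)\le2(1+|y|)^2/l\qquad(y\in\mathbb R).
\end{equation}
Indeed, the gap after $y=i/(l-i)$ is at most $2l/(l-i)^2=2(1+y)^2/l$, and beyond the last point we have $y\le(1+y)^2/l$.

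\paragraph{Entries.} An \emph{entry} is a stored element $a$ with a counter $c_t(a)$ that estimates its rank. The sentinel has counter $0$. We \emph{launch} an entry with \emph{request} $z$ in a block $(s,s']$ as follows.
\begin{enumerate}
\item Among the permitted completed entries, choose the \emph{parent} $a'$ whose counter is closest to $z$. Put $d\coloneqq z-c_s(a')$.
\item Run $\Move(a',d/s)$ on the block to obtain $a$. During the block, set $c_t(a)\coloneqq c_t(a')+d\,t/s$. In particular, $c_s(a)=z$.
\item At time $s'$ the entry is complete. From then on, add $1$ to its counter at each arrival better than $a$.
\end{enumerate}
The \emph{error} $e(a)\coloneqq N_t(a)-c_t(a)$ is constant for $t\ge s'$. We write $\xi(a)$ for the variable in Lemma~\ref{lem:move}.

\paragraph{Rulers.} For each dyadic $T\in[T_0,1/4]$, \emph{ruler $T$} consists of entries launched in $(T/2,T]$ with requests $K/2+i\Lambda\sqrt K/m$ for the integers $|i|\le m$. Their parents come from ruler $T/2$. For $T=T_0$ the parent is the sentinel. Ruler $T$ is discarded at time $4T$.

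\paragraph{Frames.} For each dyadic $T\in[T_1,1/4]$, \emph{hierarchy $T$} runs during $(T,4T]$. Its level $\ell\in\{0,\dots,h\}$ cuts this period into blocks of length $\tau_\ell T$. At the start $s$ of a block, it launches a \emph{frame} of entries with requests
\[
r_s^*+y\sqrt{K\tau_\ell}\quad(y\in\Gamma_{m_\ell}),\qquad\text{clipped to }[ks-\Lambda\sqrt K,\ ks+\Lambda\sqrt K].
\]
The entry with $y=0$ is the \emph{center}. The permitted parents are the entries of ruler $T$ and of the last completed frame of level $\ell+1$, if there is one. A completed frame replaces the previous frame of its level.

\paragraph{Decisions.} At time $t\in(2T,4T]$, take the last completed level-$0$ frame of hierarchy $T$. Use the entry whose counter is closest to $r_{t-}^*$ as the threshold. Accept the arrivals that are better than it while the budget lasts.

\paragraph{The opening.} It remains to specify the decisions up to time $2T_1$. If $m<\Lambda^{22}$, accept nothing, and give up one unit of budget at each ring of an independent Poisson clock of rate $k$.

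If $m\ge\Lambda^{22}$, keep a window of consecutive elements with their exact ranks, following~\cite{MP80}. Until $T_0$ it holds the best $2\Lambda^3$ elements. At each dyadic $T\ge T_0$, trim it to the ranks in $[K-\Lambda\sqrt K,K+\Lambda\sqrt K]$. Until $2T$, insert every arrival that falls between its two ends and count the arrivals above it. By~\eqref{eq:poisson}, the ends have ranks $kt\pm(t/T)\Lambda\sqrt K+O(L\sqrt K)$ at time $t\in[T,2T]$. So the window has $O(\Lambda\sqrt K)$ elements, contains the ranks within $\Lambda\sqrt K/2$ of $kt$, and contains the next trimmed window at time $2T$. Reject everything before time $k^{-3}$. After that, accept the ranks up to
\[
Q_t\Bigl(\Phi\bigl(-X_{t-}/(\sqrt k\,b(t))\bigr)\Bigr).
\]
The policy stops if the window exceeds $m$ elements or cannot decide this test.

At most three rulers and two hierarchies exist at once, and $\sum_{\ell\le h}m_\ell=O(m)$. The policy therefore maintains $O(m)$ elements and counters.

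\subsection{The Analysis}
In the analysis we keep updating the counters of discarded entries. We also let the policy continue with a negative budget, and charge no regret for that period.

Let $\theta_t$ be the position of the threshold, with $\theta_t\coloneqq k$ while the Poisson clock is used. The budget decreases with $\G$-intensity $\theta_t$. So
\[
X_t=kt-\Theta_t-M_t,\qquad\Theta_t\coloneqq\int_0^t\theta_u\dd u,
\]
where $M$ is a $\G$-martingale. A counting process with compensator $\Theta$ is a standard Poisson process run at the clock $\Theta$~\cite{Bre81}. Hence, except with negligible probability,
\begin{equation}\label{eq:mart}
|M_t-M_s|\le L\sqrt{\Theta_t-\Theta_s}+L^2\qquad\text{whenever }s<t\text{ and }\Theta_t\le3k .
\end{equation}
Let $\good$ be the event that~\eqref{eq:poisson} and~\eqref{eq:mart} hold and that every entry has $\xi(a)\le L^7$. There are $\poly(k)$ entries. Lemma~\ref{lem:move} with $q=L^2$ thus shows that $\good$ fails with negligible probability.

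We first prove rough bounds that hold throughout $\good$, and then remove their logarithmic factors. For an entry $a$ launched at time $s$ with request $z$, let its \emph{ideal position} $\bar a$ be that of the element with rank $\lceil z\rceil$ at time $s$.

\begin{lemma}\label{lem:entries}
Consider an entry $a$ of ruler $T$ or hierarchy $T$, launched at time $s$ in a block of length $\tau T$. Put
\[
\beta\coloneqq\Lambda^2\bigl(\kappa^{1/4}\tau^{-1/2}+\tau^{-1}\bigr),\qquad\nu\coloneqq\Lambda^{5/2}\kappa^{1/4}.
\]
On $\good$ the following hold.
\begin{enumerate}
\item[(i)] $|d|\le\Lambda^3\sqrt\kappa$.
\item[(ii)] $|e(a)|\le\beta$, and both $a$ and $a'+d/s$ are within $C\beta/T$ of $\bar a$. Moreover,
\begin{equation}\label{eq:step}
|e(a)-e(a')|\le C\xi(a)\bigl(\sqrt{|d|/\tau}+1/\tau\bigr)+C\bigl(L\sqrt{|d|}+L^2\bigr).
\end{equation}
\item[(iii)] $|c_t(a)-N_t(\bar a)|\le\nu$ for $s\le t\le\min\{1,s+8\tau T\}$.
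\end{enumerate}
\end{lemma}
\begin{proof}
Since $1/\tau\le\max\{\Lambda^2,\kappa^{1/3}\}$, we have $\beta\le2\Lambda^4\sqrt\kappa$. Also $\tau\beta=o(\nu)$. For rulers, $\tau=1/2$ and $K\ge\Lambda^3/2$, so $\beta=o(K)$. For frames, $K\ge\Lambda^{40}/2$ and $\tau\ge K^{-1/3}$, so
\begin{equation}\label{eq:small}
\beta\le2\Lambda^2K^{5/12}=o(\sqrt K),\qquad\nu\le K^{1/3}\le\sqrt{K\tau}.
\end{equation}
We use induction on the launch time.

(i) In ruler $T_0$ we have $|d|\le K\le\Lambda^3$. Next consider a completed ruler $T$ at a time $t\in[T,4T]$. By~\eqref{eq:poisson}, consecutive values of $N_t(\bar a)$ differ by $O(\Lambda\sqrt\kappa)$, and the extreme ones lie beyond $kt\pm\frac32\Lambda\sqrt K$. Every request that may use this ruler lies in that range. By (iii) for the ruler, the request is within $O(\Lambda\sqrt\kappa)+\nu\le\Lambda^3\sqrt\kappa$ of one of its counters.

(ii) The value of $\beta$ does not increase when we pass to a parent, so $|e(a')|\le\beta$. Put $\eta\coloneqq L\sqrt{|d|+\beta}+L^2$, which is $O(\beta)$ and $o(\nu)$. Since $N_s(\bar a)-N_s(a')=d-e(a')+O(1)$, \eqref{eq:poisson} gives
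\[
s(a'+d/s-\bar a)=e(a')+O(\eta).
\]
As $s\bar a\ge K/4$, the destination $a'+d/s$ is positive. Lemma~\ref{lem:move} now gives
\[
T|a-a'-d/s|\le C\xi(a)\bigl(\sqrt{|d|/\tau}+1/\tau\bigr)\le\beta .
\]
This proves the claims about positions. Applying~\eqref{eq:poisson} to $e(a)-e(a')=N_{s'}(a)-N_{s'}(a')-ds'/s$ proves~\eqref{eq:step}. The right side of~\eqref{eq:step} is at most $CL^7\beta/\sqrt\Lambda\le C\beta/L^3$. Summing over the $O(L)$ ancestors of $a$ gives $|e(a)|\le\beta$.

(iii) The difference $c_t(a)-N_t(\bar a)$ starts in $[-1,0]$. By~\eqref{eq:poisson}, it changes by $(t-s)(a'+d/s-\bar a)+O(\eta)$ up to a time $t\le s'$. Afterwards it changes by $(t-s')(a-\bar a)+O(\eta)$. The total is $O(\tau\beta+\eta)=o(\nu)$.
\end{proof}

The target depends on past decisions, so we must check that tracking errors do not feed on themselves. Define
\[
E_t\coloneqq N_t(\theta_t)-r_t^*,\qquad Y_t(a)\coloneqq c_t(a)-r_t^* .
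\]

\begin{lemma}\label{lem:stable}
On $\good$, the opening does not stop and $|X_t|\le C(L\sqrt{kt}+L^8)$ for all $t$. For $t>2T_1$ we have $|E_t|\le\sqrt{kt}$. For a frame entry $a$ launched at time $s$ with parameter $\tau$, the following hold on $[s,s+4\tau T]\cap[0,1]$.
\begin{enumerate}
\item[(i)] The counter and the budget jump with $\G$-intensities in $[k/2,2k]$, and the compensator of $Y(a)$ has total variation $O(\sqrt{K\tau})$.
\item[(ii)] If $a$ is a center, then $Y_s(a)=0$ and $|Y_t(a)|\le CL\sqrt{K\tau}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work up to the first time at which $\Theta_t$ reaches $3k$, the opening stops, or a threshold in use after time $k^{-3}$ has $|E_t|>\sqrt{kt}+2L^7$. Until then, $N_t(\theta_t)-kt=g(t)X_t+E_t$ and~\eqref{eq:poisson} give
\[
|\theta_t-k|\le C\bigl(|X_t|/\sqrt t+L\sqrt{k/t}+L^7/t\bigr)\qquad(t\ge k^{-3}).
\]
This also holds while the Poisson clock is used. By~\eqref{eq:mart},
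\[
|X_t|\le2\int_0^t|\theta_u-k|\dd u+C(L\sqrt{kt}+L^2).
\]
The kernel $t^{-1/2}$ is integrable, so Gr\"onwall's inequality bounds both the integral and $|X_t|$ by $C(L\sqrt{kt}+L^8)$. In particular $\Theta_t\le2k$, and $|\theta_t-k|\le CL\sqrt{k/t}$ for $t\ge T_1$.

The drift of $Y(a)$ is
\[
\pi-k-g'(t)X_t+g(t)(\theta_t-k),
\]
where $\pi=a'+d/s$ before completion and $\pi=a$ afterwards. Clipping, Lemma~\ref{lem:entries}(ii) and~\eqref{eq:small} give $|\pi-k|\le C\Lambda\sqrt K/T$. So the total variation is $O(\Lambda\tau\sqrt K)=O(\sqrt{K\tau})$, because $\tau\le\Lambda^{-2}$. The intensities $a'$, $a$ and $\theta_t$ are all $(1+o(1))k$. This proves (i).

The request of a center is not clipped, by the bound on $X_s$. Thus $Y_s(a)=0$. Applying~\eqref{eq:poisson} to the increments of the counter and~\eqref{eq:mart} to those of $X$, with the drift bounds above, proves (ii).

Finally we check that the first failure never occurs. During the opening, $|X_t|\le\sqrt k$. So if the window is used, Lemma~\ref{lem:binomial} gives $|E_t|\le L^7$, and the window decides the test. After the opening, the chosen counter is at least as close to the target as that of the center. Hence $|E_t|\le CL\sqrt{K\tau_0}+\beta=o(\sqrt K)$.
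\end{proof}

We now prove the sharp bound on the tracking error. Fix a dyadic $T\in[T_1,1/4]$ and draw $t$ uniformly from $(2T,4T]$. Write $\|Z\|_q\coloneqq\E[|Z|^q\one_\good]^{1/q}$, where the expectation includes the choice of $t$.

\begin{lemma}\label{lem:sharp}
$\|E_t\|_6^2\le Cu_0(K/m^2)^{2/3}+\tO(\sqrt\kappa)$.
\end{lemma}
\begin{proof}
Let $F_0$ be the frame used at time $t$. Let $F_{\ell+1}$ be the last frame of level $\ell+1$ completed when $F_\ell$ was launched. The launch time $s_\ell$ of $F_\ell$ depends only on $t$, and $t-s_\ell\le2(\tau_0+\dots+\tau_\ell)T\le4\tau_\ell T$.

\paragraph{Step 1: Each frame has an entry near the target.} Let $o$ be the center of $F_\ell$, and put $Z_\ell\coloneqq1+|Y_t(o)|/\sqrt{K\tau_\ell}$. Stop $Y(o)$ when the bounds of Lemma~\ref{lem:stable}(i) first fail, which does not happen on $\good$. Its martingale part has jumps of size at most $2$ and predictable variation $O(K\tau_\ell)$. The Burkholder--Rosenthal inequality gives $\|Z_\ell\|_q=O(1)$ for every fixed $q$.

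Let $x$ be the element of rank $\lceil r_t^*\rceil$ at time $t$, and let $z\coloneqq N_{s_\ell}(x)$. The number of arrivals between two positions grows with time. So Lemma~\ref{lem:entries}(iii) and~\eqref{eq:small} give
\[
|z-r_{s_\ell}^*|\le|N_t(x)-N_t(\bar o)|+1\le2Z_\ell\sqrt{K\tau_\ell}.
\]
By Lemma~\ref{lem:stable}, $Z_\ell\le CL$ and $z$ lies in the clipping interval. By~\eqref{eq:grid}, some request of $F_\ell$ is within $CZ_\ell^2\sqrt{K\tau_\ell}/m_\ell$ of $z$. Return to time $t$ using~\eqref{eq:poisson} and Lemma~\ref{lem:entries}(iii). With $W_\ell\coloneqq\sqrt{\kappa\tau_\ell}$, we obtain
\begin{equation}\label{eq:near}
y_\ell\coloneqq\min_{a\in F_\ell}|Y_t(a)|\le C2^\ell Z_\ell^2W_\ell+C\nu .
\end{equation}

Let $a_0$ be the threshold at time $t$, so that $|E_t|\le y_0+|e(a_0)|$. If $\kappa\le\Lambda^{30}$, both terms are $\tO(1)$ and we are done. Assume from now on that $\kappa>\Lambda^{30}$. Then $\kappa=K/m^2$ and $\nu\le\kappa^{1/3}\le W_\ell$.

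\paragraph{Step 2: The ancestors are near the target.} Let $a_{\ell+1}$ be the parent of $a_\ell$, stopping at the first entry that belongs to level $h$ or to the ruler. Let $d_\ell$ be the displacement with which $a_\ell$ was launched. Terms beyond the end of this chain are taken to be zero.

Take $a\in F_\ell$ and $\tilde a\in F_{\ell+1}$. Lemma~\ref{lem:entries}(iii) and~\eqref{eq:poisson} give
\[
|c_{s_\ell}(a)-c_{s_\ell}(\tilde a)|-4\nu\le|c_t(a)-c_t(\tilde a)|\le3|c_{s_\ell}(a)-c_{s_\ell}(\tilde a)|+9\nu .
\]
The entry attaining $y_{\ell+1}$ was a permitted parent of $a_\ell$. Therefore $|d_\ell|\le|Y_t(a_\ell)|+y_{\ell+1}+4\nu$. If $a_{\ell+1}\in F_{\ell+1}$, then also $|Y_t(a_{\ell+1})|\le|Y_t(a_\ell)|+3|d_\ell|+9\nu$. Together with~\eqref{eq:near}, induction gives
\begin{equation}\label{eq:chain}
|Y_t(a_\ell)|\le U_\ell W_\ell,\qquad|d_\ell|\le U_{\ell+1}W_{\ell+1},\qquad\text{where }U_\ell\coloneqq C4^\ell\sum_{i\le\ell}Z_i^2 ,
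\end{equation}
whenever $\ell<h$ and $a_\ell\in F_\ell$. Here $\|U_\ell\|_q=O(5^\ell)$ for every fixed $q$.

\paragraph{Step 3: The ancestors have typical errors.} The choice of $a_\ell$ may be correlated with $\xi(a_\ell)$, so Lemma~\ref{lem:move} does not apply to it directly. Consider instead
\[
\Sigma_\ell\coloneqq\sum_{a\in F_\ell}\xi(a)^{24}\bigl(1+|Y_t(a)|/W_\ell\bigr)^{-2}.
\]
Level $\ell$ has $3/\tau_\ell$ frames, with at most $2m$ entries each. A frame completed at time $s'$ can serve as $F_\ell$ only for $t\in[s',s'+3\tau_\ell T]$, and its variables $\xi(a)$ are $\G_{s'}$-measurable. Condition on $\G_{s'}$ and apply Lemma~\ref{lem:occupation} to $Y(a)$, stopped as in Step~1. Using $(1+|y|/W)^{-2}\le\sum_{i\ge0}4^{1-i}\one\{|y|\le2^iW\}$ and $\E\,\xi(a)^{24}=O(1)$, we get
\[
\|\Sigma_\ell\|_1\le\frac1{2T}\cdot\frac{6m}{\tau_\ell}\cdot CW_\ell\sqrt{\frac{\tau_\ell T}k}=O\Bigl(\frac{mW_\ell}{\sqrt{K\tau_\ell}}\Bigr)=O(1).
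\]
By~\eqref{eq:chain}, $\xi(a_\ell)^{12}\le(1+U_\ell)\sqrt{\Sigma_\ell}$. The Cauchy--Schwarz inequality gives $\|\xi(a_\ell)\|_{12}^{12}=O(5^\ell)$.

\paragraph{Step 4: Summing the errors.} The last entry of the chain has error $\tO(\kappa^{1/4})$ by Lemma~\ref{lem:entries}(ii). The terms $L\sqrt{|d_\ell|}+L^2$ in~\eqref{eq:step} also sum to $\tO(\kappa^{1/4})$. For $\ell<h$ we have $\tau_\ell=u_\ell/\Delta$ and $W_{\ell+1}\le C\Delta u_\ell^{3/4}$. H\"older's inequality and~\eqref{eq:chain} give
\[
\Bigl\|\xi(a_\ell)\bigl(\sqrt{|d_\ell|/\tau_\ell}+1/\tau_\ell\bigr)\Bigr\|_6
\le C5^\ell\bigl(\sqrt{W_{\ell+1}/\tau_\ell}+1/\tau_\ell\bigr)\le C5^\ell u_\ell^{-1/8}\Delta .
\]
Since $u_\ell$ grows doubly exponentially, these bounds sum to $O(\Delta)$. Finally, $\|y_0\|_6\le CW_0\le C\Delta\sqrt{u_0}$. Hence $\|E_t\|_6\le C\Delta\sqrt{u_0}+\tO(\kappa^{1/4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
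We bound the regret of the opening first. If $m<\Lambda^{22}$, it is at most $4kT_1=\tO(1/m)$, because $|V_j'|\le k$ and $\lambda_j\le1$. Otherwise, waiting until time $k^{-3}$ costs at most $k^{-2}$. After that, $|X_t|\le\sqrt k$ on $\good$. By Proposition~\ref{prop:linear} and Lemma~\ref{lem:binomial}, the opening then misclassifies $O(D)$ ranks, each contributing at most $D/(t\sqrt k)$ to $\Reg_t$. The total is $\tO(1/\sqrt k)=\tO(1/m)$.

For the period $(2T,4T]$, combine Lemma~\ref{lem:reduction}(a) with H\"older's inequality. Since $(1-t)^{-1/2}$ lies in $L^{3/2}(0,1)$, the regret of this period is at most $C(\|E_t\|_6^2+D^2)/\sqrt K$. By Lemma~\ref{lem:sharp}, this is at most
\[
Cu_0K^{1/6}m^{-4/3}+\tO\bigl(\sqrt{\kappa/K}\bigr).
\]
Here $\sqrt{\kappa/K}=\tO(1/m)$ for $T\ge T_1$, and $u_0\le2k^{(2/3)^m}$. Summing over $T$ proves~\eqref{eq:goal}. Its second term is dominated by the first when $m\le\sqrt k/\log^Ck$. Lemma~\ref{lem:transfer}, with $m$ replaced by a small constant multiple of $m$, gives the stated ratio.

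It remains to implement the policy on a finite stream with words of $O(\log n)$ bits.
\begin{itemize}
\item The analysis tolerates an additive error of $1$ in requests, in counters, and in the choice of the closest counter. It tolerates an error of $1/k$ in the argument of $Q_t$ in the opening. So it suffices to compute times, $b$, $\Phi$ and $p_t$ to precision $1/\poly(k)$. Euler's method for $b^2$ and direct summation do this in $O(1)$ words. We stop if a counter exceeds $\poly(k)$, which has negligible probability.
\item All blocks, and all windows used by $\Move$, are unions of slots in one dyadic partition of $[0,1]$ into $\poly(k)$ slots. The numbers of arrivals in the slots are multinomial. They can be sampled one slot at a time with $O(1)$ words.
\item Except with negligible probability, every element used as a threshold or retained at the end of a window has position at most $\poly(k)$. So we need only pad the stream to length $\poly(k)$. The dummies are interleaved using counters, and ordered by random $O(\log k)$-bit labels.
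\end{itemize}
With sufficiently large polynomials, the simulation fails with probability at most $k^{-2}$. This lowers the ratio by at most $k^{-2}$, which is within the stated bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Maintain the window of the opening for the whole stream, using $O(\Lambda\sqrt k)$ elements. Follow the optimal policy inside the window, accept above it, and reject below it. On the event~\eqref{eq:poisson}, the ranks above it have $p_t(r)=1-\negl$, and the ranks below it have $\sum_rp_t(r)/t=\negl$. Since $\lambda_j\in[0,1]$, the regret~\eqref{eq:regret} is negligible. Apply Lemma~\ref{lem:transfer}(a).
\end{proof}

\section{The Lower Bound}\label{sec:lower}
By Lemma~\ref{lem:transfer}(b), after renaming $m+1$ as $m$, it suffices to show that every $m$-bounded policy has regret $\Omega(k^{1/6+2^{-Cm}}m^{-4/3})$. Fix such a policy, with all its coins tossed at time $0$. We may assume that its regret is at most $\sqrt k$, so its payoff $P$ is $k-O(\sqrt k)$.

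We have $|A_t|-kt=\sum_{r\in A_t}(1-p_t(r))-\sum_{r\notin A_t}p_t(r)$. Each of these two sums has expected integral at most $k-P$ against $\mathrm dt/t$. The martingale part of $X$ has variance at most $k$. Therefore
\begin{equation}\label{eq:typical}
\E\int_0^1\Bigl|\frac{|A_t|}t-k\Bigr|\dd t=O(\sqrt k),\qquad\E\sup_t|X_t|=O(\sqrt k).
\end{equation}
Together with Markov's inequality and Lemma~\ref{lem:reduction}(b), this shows the following for $8D\le W\le\sqrt k$ and for $t$ uniform in $[1/3,2/3]$:
\begin{equation}\label{eq:criterion}
\Pr[t\text{ is $W$-covered}]\le1/2\quad\Longrightarrow\quad\text{the regret is }\Omega(W^2/\sqrt k).
\end{equation}

\subsection{The Target Escapes the Stored Elements}
In this section, $Y_t(a)\coloneqq N_t(a)-r_t^*$ and $\eta\coloneqq1/100$. The \emph{age} of an element is the time since its arrival.

\begin{lemma}\label{lem:escape}
There is a constant $B$ with the following property. Let $1/k\le\delta\le1/B$ and $W\ge1$, and let $s$ be uniform in $[1/4,3/4]$.
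\begin{enumerate}
\item[(i)] With probability at least $1-\eta$, we have $|X_s|\le B\sqrt k$, and the element $o$ of rank $\lceil r_s^*\rceil$ at time $s$ satisfies $|Y_{s+\delta}(o)|\le B\sqrt{k\delta}$.
\item[(ii)] The probability that some $a\in S_s$ of age at least $\delta$ has $|Y_s(a)|\le W$ is at most $\eta+BmW/\sqrt{k\delta}$.
\item[(iii)] The probability that $s$ is $W$-covered is at most $\eta+BmW/\sqrt{k\delta}+BW\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in the filtration $\F$. The process $Y(a)$ jumps by $1$ at rate $N_t(a)/t$ and by $g(t)$ at each acceptance, possibly simultaneously. Its drift is
\begin{equation}\label{eq:drift}
\frac{Y_t(a)+g(t)X_t}t-g'(t)X_t+g(t)\Bigl(\frac{|A_t|}t-k\Bigr).
\end{equation}
For a block $[s,s+\delta]$, define $o$ as in (i). Stop at the first time $\zeta$ in the block at which
\[
|X_t|>B_1\sqrt k,\quad\text{or}\quad\int_s^t\Bigl|\frac{|A_u|}u-k\Bigr|\dd u\ge B_1\sqrt{k\delta},\quad\text{or}\quad|Y_t(o)|>B_2\sqrt{k\delta}.
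\]
Average either over a uniform $s$ or over consecutive blocks covering $[1/4,3/4]$. By~\eqref{eq:typical}, the first two events together have probability at most $\eta/4$ for a large constant $B_1$.

Suppose that $\delta\le1/B_2$. Before $\zeta$, and as long as $|Y(a)|\le3B_2\sqrt{k\delta}$, \eqref{eq:drift} shows that $Y(a)$ satisfies the hypotheses of Lemma~\ref{lem:occupation} with constant $CB_1$. In particular this holds for $o$. By Doob's inequality, the third event causes the stop with probability at most $\eta/4$ when $B_2$ is large compared with $B_1$. This proves (i).

For (ii) and (iii) we may assume $W\le\sqrt{k\delta}$. Use consecutive blocks. Call $a$ a \emph{candidate} if it is stored at the start of the block or arrives during it, and if $|N_t(a)-N_t(o)|\le2B_2\sqrt{k\delta}$ at that moment. This rank difference never decreases. So before $\zeta$, a stored element can have $|Y_t(a)|\le W$ only if it is a candidate and still satisfies this inequality. By Lemma~\ref{lem:occupation}, each candidate has $|Y_t(a)|\le W$ for an expected time $O(W\sqrt{\delta/k})$ before $\zeta$.

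At most $m$ candidates are stored at the start, and these include all candidates relevant to (ii). The expected number that arrive later is $O(\delta\sqrt{k\delta})$. Sum over the candidates and divide by $\delta$.
\end{proof}

\begin{proposition}\label{prop:basic}
For $m\le\sqrt k/L^{19}$, the regret is $\Omega(k^{1/6}m^{-4/3})$.
\end{proposition}
\begin{proof}
Take $W=c(k/m^2)^{1/3}$, which is at least $8D$, and $\delta=\eta/(BW)$. For small $c$, the bound in Lemma~\ref{lem:escape}(iii) is at most $3\eta$. Restricting to $[1/3,2/3]$ multiplies it by at most $3/2$. Apply~\eqref{eq:criterion}.
\end{proof}

\subsection{Shifting the Input Without Changing Any Comparison}
We use two standard facts about point processes~\cite{Jac75,JS03}. First, a point process whose compensator is Lebesgue measure is a unit Poisson process, independent of the initial $\sigma$-field. Second, let $\chi(u,x)$ be predictable, with $|\chi|\le1/2$ and with support of bounded area. Then there is an equivalent probability measure under which $\Pi$ has intensity $1+\chi$ and the initial $\sigma$-field keeps its law. The relative entropy of the original measure with respect to it is $\E\iint(\chi-\ln(1+\chi))\le\E\iint\chi^2$.

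\begin{proposition}\label{prop:shift}
Let $I\coloneqq100m$ and $R_0\coloneqq\lfloor k^{30^{-I}/10}\rfloor$. If $R_0\ge C_0m^2$ for a sufficiently large constant $C_0$, then the regret is $\Omega(k^{1/6}R_0)$.
\end{proposition}
\begin{proof}
Put $w\coloneqq k^{1/3}$. We measure durations in units of $1/w$ and positions in units of $w$, which preserves the intensity of $\Pi$. Ranks are not rescaled. We verify~\eqref{eq:criterion} for $W=w\sqrt{R_0}$.

\paragraph{A missing range of ages.} Let $R_{i+1}\coloneqq R_i^{30}$. The intervals $[R_i,R_{i+1})$ with $0\le i<I$ are disjoint, and at most $m$ elements are stored. So some $R=R_i$ has the following property: at a uniform time in $[1/4,3/4]$, the probability that a stored element has age in $[R,R^{30})$ is at most $\eta$. Note that $R^{30}\le k^{1/10}$.

Draw $t$ uniformly from $[1/3,2/3]$, and let $s$ be the time $R^8$ units earlier. Divide $(s,t]$ into $R^7$ \emph{epochs} of $R$ units each. Each epoch endpoint has density at most $3/2$ times the uniform density on $[1/4,3/4]$.

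Let $o$ be the element of rank $\lceil r_s^*\rceil$ at time $s$. Let $\psi(x)$ equal $1$ for $|x-o|\le R^{12}$, equal $0$ for $|x-o|\ge2R^{12}$, and be linear in between. If $o$ does not exist or $o\le2R^{12}$, put $\psi\equiv0$. Call an element of $S_s$ \emph{old} if its age at time $s$ is at least $R^{30}/2$.

Apply Lemma~\ref{lem:escape}(i) with $\delta=R^8/w$. Apply Lemma~\ref{lem:escape}(ii) with $\delta=R^{30}/(2w)$ and width $R^{13}w$. Converting ranks to positions by~\eqref{eq:poisson}, we find that, except with probability $3\eta+O(m/R^2)+\negl$, \eqref{eq:poisson} holds and:
\begin{enumerate}
\item[(A)] every $a\in S_t$ with $|Y_t(a)|\le R^2w$ has $\psi(a)=1$;
\item[(B)] every old element has $\psi(a)=0$.
\end{enumerate}

\paragraph{The shift.} We assign a shift $\sigma(a)$ to every element. Elements that arrived by time $s$ have shift $0$. An element $x$ arriving at time $u\in(s,t]$ receives $\sigma(x)\coloneqq f_u(x)$, where
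\[
f_u(x)\coloneqq\min\Bigl\{h_u\psi(x),\ \min_{a\in S_{u-}}\bigl(\sigma(a)+2R^{-4}|x-a|\bigr)\Bigr\}.
\]
The height $h_u$ is constant in each epoch and is $0$ in the first. Call $h_u\psi(a)-\sigma(a)$ the \emph{lag} of a stored element $a$. At the end of an epoch, we raise the height by $R^{-6}$ if all stored elements have lag $0$. Otherwise we leave it unchanged.

Thus $h_u\le R$, the function $h_u\psi$ is $R^{-11}$-Lipschitz, and $f_u$ is $2R^{-4}$-Lipschitz. Induction over the changes of $S_u$ and $h_u$ gives two properties.
\begin{itemize}
\item $f_u(a)=\sigma(a)$ for every stored $a$. Indeed, the height never decreases. Also, of any two stored elements with shifts not both zero, the later received its shift from a $2R^{-4}$-Lipschitz function agreeing with the shift of the earlier.
\item All lags lie in $[0,R^{-6}]$, and $f_u=h_u\psi$ at distance at least $R^{-2}$ from $S_{u-}$. Indeed, the bound on the lag of $a$ gives $\sigma(a)+2R^{-4}|x-a|\ge h_u\psi(x)-R^{-6}+R^{-4}|x-a|$.
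\end{itemize}
The second property implies
\begin{equation}\label{eq:energy}
\iint f_u'(x)^2\dd x\dd u\le R^8\bigl(2mR^{-2}\cdot4R^{-8}+2R^{12}\cdot R^{-22}\bigr)\le10m/R^2 .
\end{equation}

\paragraph{The shift becomes large.} Call an epoch \emph{bad} if an arrival in it lands within $R^{-2}$ of a stored element, or if at its end a stored element has age in $[R,R^{30})$. Each epoch is bad with probability at most $2m/R+3\eta/2\le2\eta$. So, except with probability $4\eta$, at most half of the epochs are bad.

At the end of any other epoch, every stored element either is old or arrived in that epoch with lag $0$. Under (B), the height is then raised. Consequently, except with total probability $7\eta+O(m/R^2)+\negl$, we have~\eqref{eq:poisson} and
\begin{equation}\label{eq:large}
\sigma(a)\ge R/3\qquad\text{for every }a\in S_t\text{ with }|Y_t(a)|\le R^2w .
\end{equation}

\paragraph{The shift cannot be detected.} For $\alpha\in[0,1]$, obtain $\Pi^\alpha$ by moving each element $x$ to $x+\alpha\sigma(x)$. The map $x\mapsto x+\alpha f_u(x)$ is increasing and moves every stored element by its own shift. So the policy sees the same comparisons on $\Pi^\alpha$ as on $\Pi$ up to time $t$. It stores the same elements and has the same target $r_t^*$.

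The function $f_u$ is $\G$-predictable. Under the measure that gives $\Pi$ intensity $1+\alpha f_u'(x)$ during $(s,t]$, the compensator of $\Pi^\alpha$ is Lebesgue measure, so $\Pi^\alpha$ is a unit Poisson process. By~\eqref{eq:energy} and Pinsker's inequality,
\begin{equation}\label{eq:tv}
\Pr[t\text{ is $W$-covered on }\Pi]\le\Pr[t\text{ is $W$-covered on }\Pi^\alpha]+\sqrt{5m}/R .
\end{equation}

\paragraph{The shift changes the ranks.} Let $a\in S_t$. In passing to $\Pi^\alpha$, the element $a$ falls behind the elements in $(a,a+\alpha\sigma(a)]$ that arrived by time $s$. Every other change in its rank involves an element that arrived in $(s,t]$ within distance $R$ of $a$. There is no change if $a$ is outside the support of $\psi$. By~\eqref{eq:poisson}, its new offset from the target is
\[
Y_t(a)+\alpha s\,\sigma(a)w+O\bigl(L\sqrt{Rw}+R^9+L^2\bigr),
\]
where $s\in[1/4,3/4]$ is the unscaled time. The error term is at most $w$.

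If this offset has absolute value at most $W\le w\sqrt R$, then $|Y_t(a)|\le R^2w$. By~\eqref{eq:large}, this confines $\alpha$ to an interval of length $O(1/\sqrt R)$. Average~\eqref{eq:tv} over a uniform $\alpha$ and take a union bound over $S_t$:
\[
\Pr[t\text{ is $W$-covered}]\le7\eta+O(m/\sqrt R)+\negl\le1/2 .
\]
Now~\eqref{eq:criterion} gives regret $\Omega(W^2/\sqrt k)=\Omega(k^{1/6}R_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $R_0\ge C_0m^2$, Proposition~\ref{prop:shift} gives regret $\Omega(k^{1/6+2^{-Cm}})$ for a suitable $C$. Otherwise $\ln k\le10\cdot30^{100m}\ln(2C_0m^2)$. In that case $k^{2^{-Cm}}=O(1)$ for large $C$, and Proposition~\ref{prop:basic} gives the required regret. Divide by $k$ and apply Lemma~\ref{lem:transfer}.
\end{proof}

\begin{thebibliography}{ABH+26}
\small
\bibitem[ABH+26]{ABH26} H.~Abdi, K.~Banihashem, M.~Hajiaghayi, Z.~Huang, D.~Mittal, and S.~Singla. As easy as rank one: Optimal algorithms for matroid secretary and single-sample matroid prophet. arXiv:2611.08869, 2026.
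\bibitem[BJS14]{BJS14} N.~Buchbinder, K.~Jain, and M.~Singh. Secretary problems via linear programming. \emph{Math. Oper. Res.}, 2014.
\bibitem[Br\'e81]{Bre81} P.~Br\'emaud. \emph{Point Processes and Queues: Martingale Dynamics}. Springer, 1981.
\bibitem[CCJ15]{CCJ15} T-H.~H. Chan, F.~Chen, and S.~H.-C. Jiang. Revealing optimal thresholds for generalized secretary problem via continuous LP: Impacts on online $K$-item auction and bipartite $K$-matching with random arrival order. In \emph{SODA}, 2015.
\bibitem[CM80]{CM80} M.~G. Crandall and A.~Majda. Monotone difference approximations for scalar conservation laws. \emph{Math. Comp.}, 1980.
\bibitem[GM09]{GM09} S.~Guha and A.~McGregor. Stream order and order statistics: Quantile estimation in random-order streams. \emph{SIAM J. Comput.}, 2009.
\bibitem[GS76]{GS76} J.~Gianini and S.~M. Samuels. The infinite secretary problem. \emph{Ann. Probab.}, 1976.
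\bibitem[Jac75]{Jac75} J.~Jacod. Multivariate point processes: Predictable projection, Radon--Nikodym derivatives, representation of martingales. \emph{Z. Wahrsch. Verw. Gebiete}, 1975.
\bibitem[JS03]{JS03} J.~Jacod and A.~N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Springer, 2nd edition, 2003.
\bibitem[Kle05]{Kle05} R.~Kleinberg. A multiple-choice secretary algorithm with applications to online auctions. In \emph{SODA}, 2005.
\bibitem[MP80]{MP80} J.~I. Munro and M.~S. Paterson. Selection and sorting with limited storage. \emph{Theoret. Comput. Sci.}, 1980.
\bibitem[MV12]{MV12} A.~McGregor and P.~Valiant. The shifting sands algorithm. In \emph{SODA}, 2012.
\bibitem[Pie70]{Pie70} J.~N. Pierce. Asymptotic quantizing error for unbounded random variables. \emph{IEEE Trans. Inform. Theory}, 1970.
\bibitem[QZ25]{QZ25} M.~Qiao and W.~Zhang. Optimal $k$-secretary with logarithmic memory. arXiv:2502.09834, 2025.
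\bibitem[RS77]{RS77} H.~Rubin and S.~M. Samuels. The finite-memory secretary problem. \emph{Ann. Probab.}, 1977.
\bibitem[Zha26]{Zha26} J.~Zhang. Tight lower bounds for the multi-secretary problem via Bellman certificates. arXiv:2607.02150, 2026.
\end{thebibliography}

\appendix
\section{Technical Lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:binomial}]
Write $v=v_t$. Both $\Phi(w)$ and $1-\Phi(w)$ are at least $e^{-3L^2}$. If $v\le L^{10}$, Bernstein's inequality gives $|Q_t(\Phi(w))-kt|\le C(L\sqrt v+L^2)\le CL^6$. Also $|w|\sqrt v\le2L^6$, and the claim follows.

Suppose that $v>L^{10}$. For $y=(i-kt)/\sqrt v$ with $|y|\le10L$, Stirling's formula gives
\[
\Pr[\Bin(k,t)=i]=v^{-1/2}\varphi(y)\bigl(1+O(L^3/\sqrt v)\bigr).
\]
The remaining values have total mass at most $e^{-40L^2}$ by Bernstein's inequality. Summing, both tails of the standardized binomial at any $|y|\le3L$ equal the normal tails up to a factor $1+O(L^3/\sqrt v)$. The logarithmic derivative of $\Phi$ is bounded below by a positive constant on $(-\infty,1]$. Applying this to the smaller tail shows that the standardized quantiles differ by $O(L^3/\sqrt v)$. The error in rank is thus $O(L^3)$.
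\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:occupation}]
Let $f$ be a convex function whose derivative at $y$ is $y$ clipped to $[-W-2,W+2]$. The paths of $Y$ have finite variation, so
\[
f(Y_\zeta)-f(Y_s)-\int_s^\zeta f'(Y_{u-})\dd Y_u=\sum_{s<u\le\zeta}\bigl[f(Y_u)-f(Y_{u-})-f'(Y_{u-})(Y_u-Y_{u-})\bigr].
\]
Every summand is nonnegative. A summand is at least $1/2$ if $|Y_{u-}|\le W$ and the jump has size at least $1$. So the conditional expectation of the right side is at least $k/4$ times the expected time in question.

The martingale part of $Y$ has variance at most $4Bk\delta$, so $|Y_\zeta-Y_s|$ has conditional expectation $O(B\sqrt{k\delta})$. Only the compensator contributes to the expectation of the integral. Since $|f'|\le W+2$, the left side has conditional expectation $O(BW\sqrt{k\delta})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:move}]
Split the time interval into eight equal parts. Rescale time so that each part has length $1$, and rescale positions inversely, which preserves the intensity. With $A\coloneqq1+|y|$ in the new units, we need an error of $L^q$ norm at most $Cq^3\sqrt A$. All norms are conditional on $\G_s$.

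The subroutine $\Walk(x)$ uses one part. Let $\omega$ be $(1+|x|)^{-1/2}$ rounded down to a power of two. Take $l=\lfloor|x|\omega\rfloor$ consecutive windows of length $\omega$. They fit because $l\omega\le1$. In each window, find the arrival nearest to the current element in the direction given by the sign of $x$, and make it the current element at the end of the window. If a backward step finds no arrival, move to the sentinel.

Apart from truncation at $0$, the steps are independent exponential variables of mean $1/\omega$. The displacement therefore differs from $x$ by a variable of $L^q$ norm at most
\[
1/\omega+Cq\sqrt l/\omega\le Cq(1+|x|)^{3/4}.
\]
Truncation cannot increase the distance to the destination $a'+y\ge0$.

The procedure $\Move$ starts at $a'$ and runs $\Walk(y)$. It then does the following twice. It spends one part counting the arrivals between $a'$ and the current element, giving the count $Z$ a negative sign if the current element is the better of the two. Then it runs $\Walk(y-Z)$ from the current element. This takes five parts and $O(1)$ words.

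Let $\eps_i$ be the $L^q$ norm of the distance to $a'+y$ after the $i$-th walk. Let $\mu_i$ be the $L^q$ norm of the difference between the following count $Z$ and the true displacement from $a'$. The count is conditionally a signed Poisson variable whose mean is that displacement. By Jensen's inequality,
\[
\eps_1\le CqA^{3/4},\qquad\mu_i\le Cq(A+\eps_i)^{1/2},\qquad\eps_{i+1}\le\mu_i+Cq(1+\eps_i+\mu_i)^{3/4}.
\]
Hence $\eps_2\le Cq^{17/8}A^{9/16}$ and $\eps_3\le Cq^3(A^{1/2}+A^{27/64})\le Cq^3\sqrt A$.
\end{proof}

\end{document}
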